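\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Fix}{\mathrm{Fix}\,}
\newcommand{\Lip}{\mathrm{Lip}\,}

\begin{document}

\title[Entropy of symmetric homoclinic tangles]{A short proof that symmetric homoclinic tangles have positive topological entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homburg, Lamb and Turaev proved that a reversible flow has positive topological entropy near a strongly transverse symmetric homoclinic orbit to a one-parameter family of symmetric saddle periodic orbits. We give a short, elementary proof that needs no invariant laminations, skew products or scattering maps. The drift along the family is controlled by comparison with one finite orbit segment and its mirror image.
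\end{abstract}

\maketitle

\section{Introduction}

By the work of Smale and Shilnikov \cite{sma65,shi67}, a transverse homoclinic orbit to a hyperbolic periodic orbit forces positive topological entropy. Symmetric periodic orbits of reversible flows escape this criterion, since they come in families \cite{dev76} and so are not hyperbolic. In a Hamiltonian system one removes the neutral direction by fixing the energy. Without a first integral, an orbit can move a little along the family at each homoclinic excursion, and finally leave. Homburg and Lamb \cite{homlam06} studied this situation and found horseshoes after a $C^1$-small perturbation. Homburg, Lamb and Turaev \cite{hlt} then showed that the entropy is always positive. The purpose of this note is to give a simpler proof of their theorem.

We recall the setting. Let $f$ be a smooth vector field on $\mathbb{R}^{2n}$, $n\ge2$, and let $R$ be a smooth involution with $DR\cdot f=-f\circ R$ and $\dim\Fix R=n$. Let $\gamma_a=R\gamma_a$, for real $a$ near $0$, be a smooth family of periodic orbits that forms a normally hyperbolic cylinder. Each $\gamma_a$ has $n$-dimensional stable and unstable manifolds $V^s(\gamma_a)$ and $V^u(\gamma_a)=RV^s(\gamma_a)$, whose compact parts depend smoothly on $a$. The orbit $\eta_0$ of a point $q_0\in V^u(\gamma_0)\cap\Fix R$, $q_0\notin\gamma_0$, is a symmetric homoclinic orbit. It is \emph{strongly transverse} if, at $q_0$,
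\begin{enumerate}
\item[(T1)] $V^u(\gamma_0)$ is transverse to $\Fix R$;
\item[(T2)] the only common tangent direction of $V^s(\gamma_0)$ and $V^u(\gamma_0)$ is that of $f$;
\item[(T3)] the manifolds $\bigcup_aV^s(\gamma_a)$ and $\bigcup_aV^u(\gamma_a)$ are transverse.
\end{enumerate}
By (T1), $q_0$ continues to a smooth curve of points $q_a\in V^s(\gamma_a)\cap V^u(\gamma_a)\cap\Fix R$.

These are the hypotheses of \cite{hlt}. Conditions (T1) and (T2) are listed in its introduction. Condition (T3), the transversality of the tangle, is the standing assumption made at the end of its Section~3, where the two manifolds are taken to be coordinate planes $\{y=0\}$ and $\{x=0\}$. Remark~\ref{r:t3} explains why (T3) cannot be left out.

\begin{theorem}[Homburg, Lamb, Turaev]\label{t:main}
Let $\eta_0$ be a strongly transverse symmetric homoclinic orbit to $\gamma_0$. Then every neighbourhood $\mathcal U$ of $\gamma_0\cup\eta_0$ contains a compact invariant set on which the flow of $f$ has positive topological entropy.
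\end{theorem}

The proof in \cite{hlt} builds a center lamination with differentiable leaves, as well as strong stable and strong unstable laminations, and reduces the dynamics to a skew product of interval maps. If the drift is not confined, it locates a nonsymmetric homoclinic leaf whose scattering map is close to, but different from, the identity. It then repeats the reduction near this leaf and its mirror image to arrive at an iterated function system.

We use none of these constructions. Think of the position along the family as a height. If no orbit starting at height zero goes far up or down, then all itineraries occur. Otherwise some finite orbit segment climbs a definite amount, and its mirror image descends. The key observation is that \emph{two orbits with the same itinerary cannot exchange their order in height by more than the width of the cross-section}, however long the itinerary is. So an orbit that starts about halfway up and copies the itinerary of the climbing segment is pushed upwards, and one that copies the descending segment is pushed downwards. We stop copying as soon as the middle height is regained. Thus the effect of a freely chosen symbol can be undone in bounded time, and the entropy is positive.

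The dichotomy between confined drift and drift in both directions is taken from \cite{hlt}, where the use of opposite drifts is credited to Turaev and Zelik \cite{tz10}. Obtaining entropy from a family of unstable discs by alternating free choices with corrections is in the spirit of the flip-flop families of Bochi, Bonatti and D\'{\i}az \cite{bbd16}, and following the position of such discs along a one-dimensional center is familiar from blenders \cite{bd96}. The cross form of the return map goes back to Shilnikov \cite{shi67}, and was developed near normally hyperbolic manifolds by Gelfreich and Turaev \cite{geltur17}; we prove the simple case that we need. Our contribution is the comparison argument of Lemmas~\ref{l:order} and~\ref{l:steer}, which makes the laminations and scattering maps unnecessary. It depends on the order of the real line, so it does not address the question in \cite{hlt} about families with more parameters.

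\section{Positive topological entropy}\label{s:pte}

We deduce Theorem~\ref{t:main} from a description of two branches of the return map near $q_0$, which is verified in Sections~\ref{s:local} and~\ref{s:return}. For $v=(x,y,z)\in\mathbb{R}^{n-1}\times\mathbb{R}^{n-1}\times\mathbb{R}$ put $\|v\|=\max\{|x|,|y|,|z|\}$, where the Euclidean norm on $\mathbb{R}^{n-1}$ is chosen in Section~\ref{s:local}. All product spaces carry the maximum norm. Let
\[
B=\{|x|\le1,\ |y|\le1,\ |z|\le20\}.
\]

\begin{proposition}\label{p:return}
Given $\mathcal U$, there is a cross-section through $q_0$ with coordinates that cover $B$ and in which $R(x,y,z)=(y,x,z)$, and there are disjoint compact sets $B_0,B_1\subset B$, with the following properties. The orbit of each $v\in B_0\cup B_1$ returns to $B$ without leaving $\mathcal U$, and the time and the point $\Pi(v)$ of first return are continuous on $B_0\cup B_1$. Write $v\xrightarrow{j}\bar v$ if $v\in B_j$ and $\Pi(v)=\bar v$. Then, for $j=0,1$:
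\begin{enumerate}[(i)]
\item $v\xrightarrow{j}\bar v$ implies $R\bar v\xrightarrow{j}Rv$;
\item there is a map $\Psi_j=(X_j,Y_j,Z_j)$ on $B$ with $\|\Psi_j\|\le1$ and $\Lip\Psi_j\le\frac12$ such that, for $v,\bar v\in B$,
\[
v\xrightarrow{j}\bar v\quad\Longleftrightarrow\quad(\bar x,\,y,\,\bar z-z)=\Psi_j(x,\bar y,z).
\]
\end{enumerate}
\end{proposition}

Let $\Lambda^+$ be the compact set of points at which all forward iterates of $\Pi:B_0\cup B_1\to B$ are defined.

\begin{theorem}\label{t:map}
The restriction of $\Pi$ to $\Lambda^+$ has positive topological entropy.
\end{theorem}

Theorem~\ref{t:main} follows by two standard facts. First, a continuous map of a compact metric space has the same entropy as its restriction to the intersection of all forward images \cite[Corollary~8.6.1]{wal82}. So the homeomorphism $\Pi$ of $\Lambda=\bigcap_{i\ge0}\Pi^i\Lambda^+$ has positive entropy. Second, a suspension of such a homeomorphism under a continuous positive roof function has positive entropy, by Abramov's formula \cite{abr59} and the variational principle. The orbits through $\Lambda$ form such a suspension inside $\mathcal U$.

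\subsection{Comparison of orbits}

A \emph{chain} with \emph{word} $w=w_1\cdots w_m$ is a finite orbit
\[
v_0\xrightarrow{w_1}v_1\xrightarrow{w_2}\cdots\xrightarrow{w_m}v_m.
\]
By (i), its mirror image $Rv_m,\dots,Rv_0$ is a chain with word $w_m\cdots w_1$. Call a vector $v=(x,y,z)$ \emph{stable} if $\|v\|=|x|$, and \emph{unstable} if $\|v\|=|y|$.

\begin{lemma}\label{l:order}
Let $v_i$ and $v_i'$, $0\le i\le m$, be chains with the same word, and write $\Delta_i=v_i-v_i'=(\Delta x_i,\Delta y_i,\Delta z_i)$.
\begin{enumerate}[(a)]
\item If $\Delta_i$ is unstable, so is $\Delta_{i+1}$. If $\Delta_{i+1}$ is stable, so is $\Delta_i$.
\item If $\Delta z_0>2$, then $\Delta z_m\ge-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N_i=\max\{|\Delta x_i|,|\Delta y_{i+1}|,|\Delta z_i|\}$. By (ii),
\begin{equation}\label{e:half}
|\Delta x_{i+1}|,\ |\Delta y_i|,\ |\Delta z_{i+1}-\Delta z_i|\ \le\ \tfrac12N_i .
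\end{equation}

(a) If $\Delta_i$ is unstable, then $|\Delta x_i|,|\Delta z_i|\le\frac12N_i$. Hence $N_i=|\Delta y_{i+1}|$, and \eqref{e:half} gives $|\Delta x_{i+1}|,|\Delta z_{i+1}|\le N_i$. So $\Delta_{i+1}$ is unstable. The second assertion is the first one for the mirror images.

(b) Suppose that $\Delta z_0>2$ and $\Delta z_m<-2$. In $B$ the differences of $x$- and $y$-coordinates have norm at most $2$, so $\Delta_0$ is not stable and $\Delta_m$ is not unstable. By (a), no $\Delta_i$ is stable or unstable. Thus $|\Delta z_i|=\|\Delta_i\|>0$ for all $i$, and \eqref{e:half} gives
\[
|\Delta z_{i+1}-\Delta z_i|\le\tfrac12\max\{|\Delta z_i|,|\Delta z_{i+1}|\}.
\]
So $\Delta z_i$ never changes sign, a contradiction.
\end{proof}

\subsection{Unstable discs}

A \emph{disc} is a subset $D\subset B$ that is the graph of a $1$-Lipschitz map $y\mapsto(x(y),z(y))$ on $\{|y|\le1\}$. The Lipschitz condition says that differences of points of $D$ are unstable. The \emph{height} of $D$ is $h(D)=z(0)$, so that $|z-h(D)|\le1$ on $D$. For a word $w$, let $D^w$ be the set of end points of the chains with word $w$ that start in $D$.

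\begin{lemma}\label{l:disc}
If $D$ is a disc with $|h(D)|\le18$ and $j\in\{0,1\}$, then $D^j$ is a disc and $|h(D^j)-h(D)|\le2$.
\end{lemma}

\begin{proof}
Given $|\bar y|\le1$, the map $y\mapsto Y_j(x(y),\bar y,z(y))$ is a contraction of the unit ball. Its fixed point gives a point $v=(x,y,z)\in D$. Put $\bar x=X_j(x,\bar y,z)$ and $\bar z=z+Z_j(x,\bar y,z)$. Then $|\bar x|\le1$ and $|\bar z-h(D)|\le2$, so $\bar v=(\bar x,\bar y,\bar z)\in B$ and $v\xrightarrow{j}\bar v$. Thus $D^j$ has a point over every $\bar y$. By Lemma~\ref{l:order}(a) it is a $1$-Lipschitz graph, and $\bar y=0$ gives the bound on its height.
\end{proof}

\subsection{Control of the drift}

\begin{lemma}\label{l:steer}
There are a nonempty family $\mathcal G$ of discs and an integer $L$ with the following property. For each $D\in\mathcal G$ and $j\in\{0,1\}$ there is a word $w=w(D,j)$, of length at most $L$ and with first letter $j$, such that $D^w\in\mathcal G$.
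\end{lemma}

\begin{proof}
Suppose first that every chain starting in $\{z=0\}$ stays in $\{|z|\le13\}$. Let $D$ be the disc $\{x=0,\ z=0\}$. By Lemma~\ref{l:disc} and induction, all the sets $D^w$ are discs. They form the required family, with $L=1$.

Otherwise, take a chain from $\{z=0\}$ that leaves $\{|z|\le13\}$, and stop it at the first exit. Let $c_1\cdots c_\ell$ be its word and $\zeta_0,\dots,\zeta_\ell$ its $z$-coordinates. Changing the sign of the coordinate $z$ if necessary, we have
\[
\zeta_0=0,\qquad \zeta_\ell>13,\qquad |\zeta_i|\le14\quad(0\le i\le\ell).
\]
Let $\mathcal G$ consist of all discs with height in $[6,8]$, and let $L=\ell+1$. Take $D\in\mathcal G$ and $j\in\{0,1\}$. The disc $E=D^j$ has height in $[4,10]$, so $3\le z\le11$ on $E$. If $E\in\mathcal G$, take $w=j$.

If $h(E)<6$, consider $E_i=E^{c_1\cdots c_i}$, with $E_0=E$. Every point of $E$ lies more than $2$ above the start of our chain, so Lemma~\ref{l:order}(b) gives
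\[
z\ge\zeta_i-2\ge-16\quad\text{on }E_i .
\]
Hence, as long as $E_i$ is a disc of height below $6$ and $i<\ell$, Lemma~\ref{l:disc} shows that $E_{i+1}$ is a disc of height below $8$. The heights cannot all stay below $6$, because $z>11$ on $E_\ell$. So some $E_i$ belongs to $\mathcal G$, and we take $w=jc_1\cdots c_i$.

If $h(E)>8$, use the mirror image of our chain, which starts more than $2$ above every point of $E$. For $E_i=E^{c_\ell\cdots c_{\ell-i+1}}$, Lemma~\ref{l:order}(b) gives $z\le\zeta_{\ell-i}+2\le16$ on $E_i$, and in particular $z\le2$ on $E_\ell$. As before, the heights move in steps of at most $2$ until one of them falls in $[6,8]$, and we take the corresponding word $w=jc_\ell\cdots c_{\ell-i+1}$.
\end{proof}

\subsection{Conclusion}

Fix $D_0\in\mathcal G$. A sequence $j_1,j_2,\dots$ of zeros and ones determines words $w^{(i)}=w(D_{i-1},j_i)$ and discs $D_i=D_{i-1}^{w^{(i)}}\in\mathcal G$. As discs are nonempty, each initial piece of the infinite word $w^{(1)}w^{(2)}\cdots$ is the word of a chain. By compactness, this infinite word is the itinerary of a point of $\Lambda^+$.

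Two sequences that differ within their first $m$ terms give itineraries that differ within their first $mL$ letters. So $\Lambda^+$ contains $2^m$ points, any two of which are at distance at least $\mathrm{dist}(B_0,B_1)>0$ at one of the times $0,\dots,mL-1$. Therefore
\[
h_{\mathrm{top}}(\Pi|_{\Lambda^+})\ge\frac{\log2}{L},
\]
which proves Theorem~\ref{t:map}. \qed

\section{Local passages}\label{s:local}

It remains to prove Proposition~\ref{p:return}. We begin with coordinates, and with the part of an excursion that is spent near $\gamma_0$.

Near a fixed point, placed at the origin, $R$ becomes linear in the coordinates $\frac12(\mathrm{id}+DR(0)R)$, as in \cite{boc45}. If $f(0)\neq0$, the hyperplane orthogonal to $f(0)$ for an $R$-invariant inner product is a local cross-section $S=RS$. It contains $\Fix R$, since $Rf(0)=-f(0)$. Let $\iota:(\mathbb{R}^{n-1}\times\mathbb{R},0)\to(S,0)$ be a smooth germ with $\iota(0,z)\in\Fix R$, and suppose that the images of $D\iota(0)$ and $RD\iota(0)$ span $S$. Then
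\begin{equation}\label{e:chart}
(x,y,z)\mapsto\iota(x,z)+R\iota(y,z)-\iota(0,z)
\end{equation}
has surjective derivative at $0$, and so defines local coordinates on $S$. In these coordinates $R(x,y,z)=(y,x,z)$ and $\iota(x,z)=(x,0,z)$.

Take such a section $S_0$ at a point $p_0\in\gamma_0\cap\Fix R$. Its Poincar\'e map $P$ satisfies $RPR=P^{-1}$ and has a curve of fixed points $p_a\in\gamma_a\cap\Fix R$. Let $\iota(\cdot,a)$ parameterise the local stable manifold of $p_a$, with $\iota(0,a)=p_a$. The spanning condition holds by normal hyperbolicity. In the coordinates \eqref{e:chart},
\[
W^s_{\mathrm{loc}}(p_a)=\{y=0,\ z=a\},\qquad W^u_{\mathrm{loc}}(p_a)=\{x=0,\ z=a\},
\]
and $DP(0)=\mathrm{diag}(A,A^{-1},1)$, where $A$ has spectral radius less than $1$. Choose the norm on $\mathbb{R}^{n-1}$ and $\lambda\in(0,1)$ so that $|A|<\lambda^2$.

By the implicit function theorem, near the origin the equation $P(x,y,z)=(\bar x,\bar y,\bar z)$ can be solved for $(\bar x,y,\bar z)$ in terms of $s=(x,\bar y,z)$. By invariance of the manifolds above, $x=0$ gives $\bar x=0$ and $\bar z=z$, while $\bar y=0$ gives $y=0$ and $\bar z=z$. By Hadamard's lemma the equation is therefore equivalent to
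\begin{equation}\label{e:P}
\bar x=A_1(s)x,\qquad y=A_2(s)\bar y,\qquad\bar z=z+b(s)[x,\bar y],
\end{equation}
where $A_1,A_2,b$ are smooth, $b(s)$ is a bilinear form, and $A_1(0)=A_2(0)=A$.

Let $Q=\{\|u\|\le r\}\subset S_0$, with any $r>0$ so small that this equivalence holds for pairs of points of $Q$ and that, on $Q$,
\begin{equation}\label{e:r}
\sup|A_\nu|+r\,\Lip A_\nu\le\lambda^2,\qquad\nu=1,2.
\end{equation}
A \emph{passage of length $k$} is an orbit $u_i=(x_i,y_i,z_i)$, $0\le i\le k$, of $P$ that lies in $Q$.

\begin{lemma}\label{l:passage}
For large $k$ there is a map $\Phi_k$ on $\frac12Q$, with supremum norm and Lipschitz constant $O(k\lambda^k)$, such that points $u_0,u_k\in\frac12Q$ are joined by a passage of length $k$ if and only if
\[
(x_k,\,y_0,\,z_k-z_0)=\Phi_k(x_0,y_k,z_0).
\]
\end{lemma}

\begin{proof}
Put $x_i=\lambda^i\hat x_i$ and $y_i=\lambda^{k-i}\hat y_i$. By \eqref{e:P} and \eqref{e:r}, every passage satisfies $|\hat x_i|,|\hat y_i|,|z_i|\le r$. So the passages are exactly the solutions, within these bounds, of
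\begin{align*}
\hat x_{i+1}&=\lambda^{-1}A_1(s_i)\hat x_i,\\
\hat y_i&=\lambda^{-1}A_2(s_i)\hat y_{i+1},\\
z_{i+1}&=z_0+\lambda^{k-1}\sum_{l=0}^{i}b(s_l)[\hat x_l,\hat y_{l+1}],
\end{align*}
where $0\le i<k$ and $s_i=(\lambda^i\hat x_i,\lambda^{k-i-1}\hat y_{i+1},z_i)$.

By \eqref{e:r}, the first two right-hand sides are bounded by $\lambda r$ and are $\lambda$-Lipschitz. The last term of the third has size and Lipschitz constant $O(k\lambda^k)$. Regard $(\hat x_0,\hat y_k,z_0)=(x_0,y_k,z_0)\in\frac12Q$ as a parameter. For large $k$, the right-hand sides define a $\lambda$-contraction of the $r$-ball in the remaining variables, and they are $2$-Lipschitz in the parameter. So there is a unique solution, and it is $2/(1-\lambda)$-Lipschitz in the parameter. The map $\Phi_k=(\lambda^k\hat x_k,\lambda^k\hat y_0,z_k-z_0)$ has the stated bounds, its last component by the third equation.
\end{proof}

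\section{Return maps}\label{s:return}

\begin{proof}[Proof of Proposition~\ref{p:return}]
We may assume that $\mathcal U$ is open and $R\,\mathcal U=\mathcal U$. Take a small closed symmetric section $S_1$ at $q_0$, as in Section~\ref{s:local}, that meets $\gamma_0\cup\eta_0$ only in $q_0$. Choose $r$ so small that the orbit arcs from $u\in Q$ to $Pu$ lie in $\mathcal U\setminus S_1$. The forward orbit of $q_0$ contains a point $q^+=(x^+,0,0)\in S_0$ with $0<|x^+|<r/2$. Let $H=(H_x,H_y,H_z)$ be the local diffeomorphism from $(S_1,q_0)$ to $(S_0,q^+)$ given by the flow.

For small $a$ we have $H(q_a)\in\{y=0,\ z=a\}$. So
\[
\iota(x,z)=H^{-1}\big(H(q_z)+(x,0,0)\big)
\]
parameterises the trace on $S_1$ of the stable manifold of the family, and $\iota(0,z)=q_z\in\Fix R$. The spanning condition is (T3). In the resulting coordinates \eqref{e:chart} on $S_1$,
\begin{equation}\label{e:H}
H_y(x,0,z)=0,\qquad H_z(x,0,z)=z.
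\end{equation}
As $DH(0)$ is invertible, so is $K=\partial_yH_y(0)$.

Take $\delta>0$ so small that $H(\delta B)$ lies in $\frac12Q$ and is disjoint from its image under $P$, and that the orbit arc from any $v\in\delta B$ to $Hv$ lies in $\mathcal U$ and meets $S_1$ only in $v$. For $v,\bar v\in\delta B$, say that $\bar v$ is a \emph{$k$-return} of $v$ if a passage of length $k$ leads from $Hv$ to $RHR\bar v$. By reversibility the flow then carries $RHR\bar v$ to $\bar v$. So $\bar v$ is the first return of $v$ to $S_1$, and the orbit between them lies in $\mathcal U$.

The points that have a $k$-return form a compact set, on which the return point and the return time are continuous. No point has both a $k$-return and a $(k+1)$-return, since then $Ru_{k+1}$ and $Ru_k=PRu_{k+1}$ would both lie in $H(\delta B)$. Applying $R$ to a passage and reversing its order shows that $Rv$ is a $k$-return of $R\bar v$ whenever $\bar v$ is a $k$-return of $v$. This will give (i).

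By Lemma~\ref{l:passage}, $\bar v$ is a $k$-return of $v$ if and only if
\begin{multline}\label{e:match}
\big(H_y(R\bar v),\ H_y(v),\ H_z(R\bar v)-H_z(v)\big)\\
=\Phi_k\big(H_x(v),\ H_x(R\bar v),\ H_z(v)\big).
\end{multline}
Use the variables $s=(x,\bar y,z)$ and $t=(\bar x,y,\bar z-z)$ in place of $(v,\bar v)$. For $v,\bar v\in\delta B$ they satisfy $s\in\delta B$ and $\|t\|\le40\delta$. By \eqref{e:H}, the left-hand side of \eqref{e:match} vanishes at $t=0$, so it equals $M(s,t)\,t$ for a smooth matrix function $M$. The matrix $M(0,0)$ is block triangular with diagonal blocks $K,K,1$, and the argument of $\Phi_k$ at $(s,t)=0$ is $(x^+,x^+,0)$. So we may fix $\delta$, independently of $k$, such that $M$ is invertible and this argument lies in $\frac12Q$ for all $s\in\delta B$ and $\|t\|\le40\delta$.

On this domain, multiplication by $M^{-1}$ turns \eqref{e:match} into an equation $t=G_k(s,t)$. By Lemma~\ref{l:passage}, $\|G_k\|\le\delta$ and $\Lip G_k\le\frac13$ for all large $k$. The contraction principle gives a unique solution $t=t_k(s)$, with $\|t_k\|\le\delta$ and $\Lip t_k\le\frac12$.

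Finally, fix a large $k$ and divide the coordinates on $S_1$ by $\delta$. For $j=0,1$, let $B_j$ be the set of points that have a $(k+j)$-return, and put $\Psi_j(s)=\delta^{-1}t_{k+j}(\delta s)$. Then (i) and (ii) hold.
\end{proof}

This completes the proof of Theorem~\ref{t:main}. We end with a comment on its hypotheses, which is not used above.

\begin{remark}\label{r:t3}
Conditions (T1) and (T2) alone do not give positive entropy. Take $n=2$, $R(x,y,z)=(y,x,z)$ on both sections, and
\[
P(x,y,z)=(x/2,\,2y,\,z),\qquad H(x,y,z)=(1+x,\,z,\,y).
\]
On $S_1$ the stable and unstable manifolds of $\gamma_a$ are the lines $\{y=a,\ z=0\}$ and $\{x=a,\ z=0\}$. So (T1) and (T2) hold, but both families of lines fill the plane $\{z=0\}$. The equation $P^kHv=RHR\bar v$ reads
\[
(1+\bar x,\ 1+\bar y,\ 2^k\bar z)=(1+y,\ 2^kz,\ 1+x).
\]
For $v,\bar v$ near $q_0$ all these entries are close to $1$, so $k$ is the same at successive returns. Every orbit that keeps returning is therefore periodic, and the entropy is zero.

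To obtain these maps from a flow on $\mathbb{R}^4$, start with the product of a rigid rotation of the plane and a reversible planar flow with a symmetric homoclinic loop to a linear saddle. Then prescribe the germ $H$ by changing the vector field in a small flow box on $\eta_0$ and in its mirror image, choosing the sign of $z$ on $S_1$ so that orientations match.
\end{remark}

\begin{thebibliography}{99}

\bibitem{abr59}
L.M. Abramov, On the entropy of a flow, \emph{Dokl. Akad. Nauk SSSR} \textbf{128} (1959), 873--875.

\bibitem{bbd16}
J. Bochi, C. Bonatti, L.J. D\'{\i}az, Robust criterion for the existence of nonhyperbolic ergodic measures, \emph{Comm. Math. Phys.} \textbf{344} (2016), 751--795.

\bibitem{boc45}
S. Bochner, Compact groups of differentiable transformations, \emph{Ann. of Math.} \textbf{46} (1945), 372--381.

\bibitem{bd96}
C. Bonatti, L.J. D\'{\i}az, Persistent nonhyperbolic transitive diffeomorphisms, \emph{Ann. of Math.} \textbf{143} (1996), 357--396.

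\bibitem{dev76}
R.L. Devaney, Reversible diffeomorphisms and flows, \emph{Trans. Amer. Math. Soc.} \textbf{218} (1976), 89--113.

\bibitem{geltur17}
V. Gelfreich, D. Turaev, Arnold diffusion in a priori chaotic symplectic maps, \emph{Comm. Math. Phys.} \textbf{353} (2017), 507--547.

\bibitem{homlam06}
A.J. Homburg, J.S.W. Lamb, Symmetric homoclinic tangles in reversible systems, \emph{Ergodic Theory Dynam. Systems} \textbf{26} (2006), 1769--1789.

\bibitem{hlt}
A.J. Homburg, J.S.W. Lamb, D.V. Turaev, Symmetric homoclinic tangles in reversible dynamical systems have positive topological entropy, \emph{Adv. Math.} \textbf{464} (2025), 110131. References in the text are to the version arXiv:2207.10624.

\bibitem{shi67}
L.P. Shilnikov, On a Poincar\'e--Birkhoff problem, \emph{Math. USSR-Sb.} \textbf{3} (1967), 353--371.

\bibitem{sma65}
S. Smale, Diffeomorphisms with many periodic points, in: \emph{Differential and Combinatorial Topology}, Princeton Univ. Press, 1965, 63--80.

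\bibitem{tz10}
D. Turaev, S. Zelik, Analytical proof of space-time chaos in Ginzburg--Landau equations, \emph{Discrete Contin. Dyn. Syst.} \textbf{28} (2010), 1713--1751.

\bibitem{wal82}
P. Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics 79, Springer, 1982.

\end{thebibliography}

\end{document}
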